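# Lévy constants of automatic continued fractions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\xi=[0;a_1,a_2,\ldots]$ be an irrational number with convergents $p_n/q_n$. When the limit
$$K(\xi)=\lim_{n\to\infty}q_n^{1/n}$$
exists, $\log K(\xi)$ is called the *Lévy constant* of $\xi$. Lévy proved that $K(\xi)=\exp(\pi^2/(12\log 2))$ for almost all $\xi$. If $\xi$ is quadratic, then a power of $K(\xi)$ is a quadratic unit [9].

The arithmetic nature of $\xi$ itself is understood when its partial quotients follow a simple rule. Queffélec [13] proved that the Thue–Morse continued fraction is transcendental. Adamczewski and Bugeaud gave general criteria based on repetitions [1] and on palindromes [2], several of which involve the behaviour of $q_n^{1/n}$. Bugeaud [4] then showed that every automatic continued fraction is quadratic or transcendental; see [16] for a recent quantitative version.

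To our knowledge, nothing similar is known for $K(\xi)$. The combinatorial assumptions of these criteria cannot suffice, since the Lévy constants of periodic and Sturmian continued fractions together fill a half-line [5].

We prove that, if the partial quotients are generated by a primitive substitution of constant length, then either $K(\xi)$ is transcendental, or one of its powers is a rational integer or a quadratic unit. Both exceptions occur. We rule them out for the Thue–Morse continued fraction and for an infinite family of palindromic continued fractions. These results do not advance the central conjecture of the subject, that algebraic numbers of degree at least three have unbounded partial quotients.

The closest earlier results concern the iteration of a polynomial in one variable. They are due to Becker and Bergweiler [3], Wagner and Ziegler [17] and Dubickas [7], and they display the same exceptions. A substitution gives instead a polynomial map in several variables, and the Zariski closure of the relevant orbit is in general unknown. We therefore apply Mahler's method [12] on an arbitrary variety, and then continue the resulting identity analytically. The Subspace Theorem is not used in the proof of Theorem 1.

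The results are stated in Section 2, and Section 3 contains auxiliary lemmas. In Section 4 we express $K(\xi)$ as a value of an analytic function. Theorem 1 is proved in Section 5, and Theorems 2 and 3 in Section 6.

## 2. Main results

Let $\mathcal A$ be a finite alphabet and let $\sigma$ be a substitution on $\mathcal A$ of constant length $k\ge2$. It is *primitive* if there is a $j$ such that every letter occurs in $\sigma^j(c)$ for every $c\in\mathcal A$.

We call a sequence $\mathbf a=(a_n)_{n\ge1}$ of positive integers *primitive automatic* if, after removing a finite prefix, it equals $\varphi(\mathbf u)$. Here $\mathbf u=u_1u_2\ldots$ is a fixed point of a primitive substitution of constant length, and $\varphi$ replaces each letter by a non-empty word of positive integers. Every uniformly recurrent automatic sequence has this form [6].

**Theorem 1.** *Let $\mathbf a$ be primitive automatic and set $\xi=[0;a_1,a_2,\ldots]$. Then $K(\xi)$ exists. Either it is transcendental, or there is an integer $m\ge1$ such that $K(\xi)^m$ is a rational integer or a quadratic unit.*

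For instance, $K(\xi)$ is never $5/2$, $1+\sqrt3$, a Salem number, or a Pisot number of degree at least three.

Quadratic units arise from periodic sequences, and rational integers from aperiodic ones. Indeed, let $b\ge3$ and $\xi=\sum_{n\ge0}b^{-2^n}$. Shallit [15] showed that $q_{2^n}=b^{2^n}$ for $n\ge 1$ up to a bounded shift of the index, so that $K(\xi)=b$. His description also shows that $a_2a_3\ldots$ is a morphic image of the fixed point of the paperfolding substitution, which is primitive.

The next two statements concern continued fractions that begin with arbitrarily long palindromes.

**Theorem 2.** *Let $a$ and $b$ be distinct positive integers and let $\xi=[0;a,b,b,a,b,a,a,b,\ldots]$ be the Thue–Morse continued fraction. Then $K(\xi)$ is transcendental.*

**Theorem 3.** *Let $(c_j)_{j\ge0}$ be a periodic, non-constant sequence of positive integers. Set $a_n=c_{\nu(n)}$, where $\nu(n)$ is the $2$-adic valuation of $n$, and $\xi=[0;a_1,a_2,\ldots]$. Then $K(\xi)$ is transcendental.*

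When $(c_j)$ has period two, Theorem 3 concerns the period-doubling continued fraction.

## 3. Auxiliary results

Fix $\sigma$, $k$, $\mathbf u$ and $\varphi$ as above. Let $X$ be the variety of tuples $A=(A_c)_{c\in\mathcal A}$ of complex $2\times2$ matrices of determinant $\pm1$. For a word $w=w_1\ldots w_m$, write $A_w=A_{w_1}\cdots A_{w_m}$. The substitution acts on $X$ by the polynomial map
$$(\sigma A)_c=A_{\sigma(c)}.$$

Let $\|A\|\ge1$ be the largest operator norm of the $A_c$. Since $\|\sigma A\|\le\|A\|^k$, the limit
$$G(A)=\lim_{n\to\infty}k^{-n}\log\|\sigma^nA\|$$
is that of a non-increasing sequence. Hence $G$ is upper semicontinuous, and
$$0\le G(A)\le\log\|A\|,\qquad G(\sigma A)=kG(A).\tag{3.1}$$
The function $G$ does not change if $\sigma$ is replaced by one of its powers.

Lemmas 1 and 2 are variants of known facts on cocycles. Compare Lenz [11] and the avalanche principle of Goldstein and Schlag [8].

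**Lemma 1.** *For every $A\in X$ and every factor $w$ of $\mathbf u$,*
$$\lim_{n\to\infty}k^{-n}\log\|(\sigma^nA)_w\|=|w|\,G(A).$$

**Proof.** The upper bound is clear. By primitivity, there is a $j$ such that $w$ occurs in $\sigma^j(c)$ for every $c$. Therefore
$$\exp\bigl(k^{n+j}G(A)\bigr)\le\|\sigma^{n+j}A\|\le\|(\sigma^nA)_w\|\cdot\|\sigma^nA\|^{k^j-|w|},$$
which gives the lower bound. ∎

**Lemma 2.** *If $G(A)>0$, then $G$ is pluriharmonic in a neighbourhood of $A$.*

**Proof.** Set $B=\sigma^nA$ and $\Lambda=\exp(k^nG(A))$, with $n$ large. By Lemma 1, we have $\|B_c\|=\Lambda^{1+o(1)}$ for every $c$, and $\|B_cB_{c'}\|=\Lambda^{2+o(1)}$ for every factor $cc'$ of $\mathbf u$. The singular value decomposition gives unit vectors $x_c,y_c$ with
$$B_c=\|B_c\|\bigl(x_cy_c^*+O(\Lambda^{-2+o(1)})\bigr).$$
It follows that $|y_c^*x_{c'}|\ge\Lambda^{-o(1)}$ for every factor $cc'$.

Put $\delta=\Lambda^{-1/2}$. Let $D_c\subset\mathbf P^1(\mathbf C)$ be the disc of directions of the vectors $x_c+\zeta x_c^\perp$ with $|\zeta|\le\delta$, where $x_c^\perp$ is a unit vector orthogonal to $x_c$. Fix $n$ so large that $B_c$ maps $D_{c'}$ into the interior of $D_c$ for every factor $cc'$. This remains true for all $B'$ in a bounded neighbourhood of $B$.

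For such a $B'$ and $m\ge1$, write $P=B'_{u_1\ldots u_m}$, $c=u_{m+1}$ and $g_m(B')=x_{u_1}^*Px_c$. Since $P$ maps $D_c$ into $D_{u_1}$, the affine function
$$\zeta\mapsto x_{u_1}^*P(x_c+\zeta x_c^\perp)$$
has no zero in $|\zeta|\le\delta$. Its modulus there is thus at most $2|g_m(B')|$, whence $\|P(x_c+\zeta x_c^\perp)\|\le4|g_m(B')|$. Consequently
$$|g_m(B')|\le\|P\|\le12\,\delta^{-1}|g_m(B')|.$$

The functions $m^{-1}\log|g_m|$ are therefore pluriharmonic and uniformly bounded near $B$. By Lemma 1, they converge to $G$ along $m=k^j$. So $G$ is pluriharmonic near $B$, and we conclude by (3.1). ∎

**Lemma 3.** *Let $(Y,z^*)$ be a reduced germ of a complex analytic set. Let $F$ be a holomorphic germ that does not vanish identically on any irreducible component of $(Y,z^*)$. There is a constant $\kappa\ge 0$ such that, for every holomorphic germ $H$ and every $T\ge\kappa$,*
$$FH=O(|z-z^*|^T)\ \text{on }Y\quad\Longrightarrow\quad H=O(|z-z^*|^{T-\kappa})\ \text{on }Y.$$

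**Proof.** This is classical; see [10]. Take a resolution of $Y$ on which the maximal ideal of $z^*$ defines a normal crossings divisor $\sum m_iE_i$. The estimate $H=O(|z-z^*|^T)$ is equivalent to the finitely many inequalities $\operatorname{ord}_{E_i}H\ge Tm_i$. We may take $\kappa=\max_i(\operatorname{ord}_{E_i}F)/m_i$. ∎

**Lemma 4.** *Let $f$ be a morphism from a complex variety to itself and set $P_n=f^n(P_0)$. There are $n_0,m\ge1$ and an irreducible closed subvariety $Z$ that is the Zariski closure of every tail of $(P_{n_0+jm})_{j\ge0}$. In particular, $f^m:Z\to Z$ is dominant.*

**Proof.** The closures of the tails of $(P_n)$ decrease, so they are eventually equal to a set $Z'$. The map $f:Z'\to Z'$ has dense image and thus permutes the irreducible components of $Z'$. It does so cyclically, because it has a dense orbit. Take for $m$ the number of components, take $n_0$ large, and let $Z$ be a component containing $P_{n_0}$. ∎

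## 4. An analytic formula for the Lévy constant

For a word $w=b_1\ldots b_n$ of positive integers, set
$$M(w)=\begin{pmatrix}b_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}b_n&1\\1&0\end{pmatrix}.$$
Its upper left entry $q(w)$ is the denominator of $[0;b_1,\ldots,b_n]$. We have
$$q(w)\le\|M(w)\|\le2q(w),\qquad q(w)q(w')\le q(ww')\le2q(w)q(w').$$
Define $A^{(0)}=(M(\varphi(c)))_{c\in\mathcal A}$ and $A^{(n)}=\sigma^nA^{(0)}$.

Every factor $w$ of $\mathbf u$ has a positive rational frequency $f(w)$; see [6, 14]. Cutting $\mathbf u$ into blocks $\sigma^n(c)$ and using Lemma 1, we get
$$\lim_{m\to\infty}m^{-1}\log q(\varphi(u_1\ldots u_m))=G(A^{(0)}).$$
Hence $K(\xi)$ exists, and
$$G(A^{(0)})=\ell\log K(\xi)>0,\qquad \ell=\sum_cf(c)\,|\varphi(c)|\in\mathbf Q.\tag{4.1}$$

Let $N$ be a common denominator of the frequencies $f(cc')$. The directed graph on $\mathcal A$ with $Nf(cc')$ edges from $c$ to $c'$ is connected and balanced. An Eulerian circuit in it gives a cyclic word $\omega$ of length $N$ in which each $cc'$ occurs $Nf(cc')$ times. Since $\sigma(\mathbf u)=\mathbf u$, each $cc'$ occurs $kNf(cc')$ times in the cyclic word $\sigma(\omega)$. We put
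$$R(A)=\operatorname{tr}A_\omega.$$

We use the coordinates
$$A_c=\lambda_c\begin{pmatrix}1&s_c\\ r_c&r_cs_c+\varepsilon_c\end{pmatrix},\qquad y(A)=(r_c,s_c,\varepsilon_c)_{c\in\mathcal A}.$$
On $X$ we have $\varepsilon_c=\pm\lambda_c^{-2}$. Vectors of coordinates are measured in the supremum norm.

Let $\alpha(c)$ and $\beta(c)$ be the first and the last letter of $\sigma(c)$. After replacing $\sigma$ by a power, we assume that $\alpha\circ\alpha=\alpha$ and $\beta\circ\beta=\beta$. This persists for further powers.

At the point $A^{(n)}$, the number $r_c$ is the continued fraction with partial quotients $\varphi(\sigma^n(c))$, and $s_c$ is that of the mirror image of this word. The word $\sigma^n(c)$ begins with $\sigma^{n-1}(\alpha(c))$, which is a prefix of $\sigma^n(\alpha(c))$. The analogous statement holds for suffixes. Therefore $y_n=y(A^{(n)})$ converges to a point $y^*=(r^*,s^*,0)$ with
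$$r^*_c=r^*_{\alpha(c)}>0,\qquad s^*_c=s^*_{\beta(c)}>0,$$
and there is a $\gamma>0$ such that
$$|y_n-y^*|\ll\exp(-\gamma k^n).\tag{4.2}$$

When $\varepsilon=0$, the matrices have rank one and
$$A_{w_1\ldots w_m}=\prod_{i=1}^m\lambda_{w_i}\prod_{i=1}^{m-1}(1+s_{w_i}r_{w_{i+1}})\begin{pmatrix}1\\ r_{w_1}\end{pmatrix}\begin{pmatrix}1&s_{w_m}\end{pmatrix}.\tag{4.3}$$
It follows that $\sigma$ induces a rational map $\psi:y\mapsto y'$, regular at $y^*$, with
$$r'_c=r_{\alpha(c)}+O(|\varepsilon|),\qquad s'_c=s_{\beta(c)}+O(|\varepsilon|),\qquad\varepsilon'_c=O(|\varepsilon|^k).$$
The last estimate comes from taking determinants. Thus the iterates $\psi^j(y)$ of a point close enough to $y^*$ stay close to $y^*$. Their $\varepsilon$-coordinates are bounded by $(C|\varepsilon|)^{k^j}$ for some constant $C$.

By the choice of $\omega$, the quotient
$$\rho_j=\frac{R(\sigma^{j+1}A)}{R(\sigma^jA)^k}-1$$
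depends only on $y$. It is a ratio of polynomials in $y$ with integer coefficients and degree $O(k^j)$, and its denominator does not vanish at $y^*$. By (4.3), $\rho_0$ vanishes on $\varepsilon=0$. Since $\rho_j=\rho_0\circ\psi^j$, we obtain, uniformly in $j$,
$$|\rho_j(y)|\ll(C|y-y^*|)^{k^j}.\tag{4.4}$$

Hence the product
$$\Phi(y)=\prod_{j\ge0}\bigl(1+\rho_j(y)\bigr)^{k^{-j-1}},$$
taken with principal branches, is holomorphic in a small neighbourhood $\mathcal U$ of $y^*$.

**Lemma 5.** *If $A\in X$ and $y(A)\in\mathcal U$, then*
$$\log|R(A)\Phi(y(A))|=NG(A)>0.$$
*In particular, setting $\theta=\exp(NG(A^{(0)}))$, we have for all large $n$*
$$R(A^{(n)})\,\Phi(y_n)=\theta^{k^n}.\tag{4.5}$$

**Proof.** The product telescopes, so that $\log|R\Phi|=\lim_jk^{-j}\log|R(\sigma^jA)|$. Since $\psi^j(y)$ stays near $y^*$, formula (4.3) shows that $|R(\sigma^jA)|$ is comparable to $\prod_{i=1}^N\|(\sigma^jA)_{\omega_i}\|$. By Lemma 1, the limit is $NG(A)$.

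This limit is positive, because the $\lambda$-coordinates of $\sigma^jA$ have modulus at least $(C|\varepsilon|)^{-k^j/2}$. Finally, both factors on the left of (4.5) are positive. ∎

## 5. Proof of Theorem 1

Assume that $K(\xi)$ is algebraic. By (4.1), so is $\theta>1$. Let $\theta_1=\theta,\theta_2,\ldots,\theta_d$ be its conjugates and let $E\subset\mathbf C$ be the field they generate. We extend $\sigma$ to $X\times(\mathbf C^*)^d$ by
$$\sigma(A,t_1,\ldots,t_d)=(\sigma A,t_1^k,\ldots,t_d^k),$$
and consider the orbit $P_n=(A^{(n)},\theta_1^{k^n},\ldots,\theta_d^{k^n})$.

By Lemma 4, after replacing $\sigma$ by a power and starting the orbit later, every tail of $(P_n)$ has the same irreducible Zariski closure $Z$, and $\sigma:Z\to Z$ is dominant. The new $\theta$ is still a positive rational power of $K(\xi)$. We may also assume that (4.5) holds for all $n$. Let $V\subset X$ be the Zariski closure of $(A^{(n)})$.

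**Step 1. We have $\log|t_1|=NG(A)>0$ on a non-empty open subset of $Z$.**

Let $Y$ be the Zariski closure of the image of $Z$ under the rational map
$$\pi(A,t)=\bigl(y(A),\,t_1/R(A)\bigr).$$
It is irreducible, defined over $E$, and of some dimension $h\ge1$. Every tail of the sequence $z_n=\pi(P_n)$ is Zariski dense in $Y$.

Write $z=(y,v)$ and $F(z)=v-\Phi(y)$. By (4.5) and (4.2),
$$F(z_n)=0,\qquad|z_n-z^*|\ll\exp(-\gamma k^n),\qquad\text{where } z^*=(y^*,1).\tag{5.1}$$
The logarithmic height of $z_n$ is $O(k^n)$. Liouville's inequality therefore gives a constant $\gamma'$ with the following property. For every polynomial $H$ over $E$ of degree at most $D$ and every $n$,
$$H(z_n)=0\quad\text{or}\quad|H(z_n)|\gg_H\exp(-\gamma'Dk^n).\tag{5.2}$$

We claim that $F$ vanishes on an irreducible component of the germ $(Y,z^*)$. Suppose that it does not, and let $\kappa$ be given by Lemma 3. Fix an integer $C_1>\kappa+\gamma'/\gamma$. Let $D$ be a large integer and set $T=C_1D$.

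For $0\le l\le D$, let $\Phi_l$ be the product, over all $j$ with $k^j\le T$, of the Taylor polynomial of degree $\lfloor T/k^j\rfloor$ in $\rho_j$ of $(1+\rho_j)^{lk^{-j-1}}$. By (4.4),
$$\Phi^l-\Phi_l=O(|y-y^*|^T).$$
The $\Phi_l$ are rational functions over $\mathbf Q$ with a common denominator $\Delta$ that does not vanish at $y^*$. The polynomials $\Delta$ and $\Delta\Phi_l$ have degree $O(T\log T)$. For $0\le i\le D$, put
$$F_i=\sum_{l=0}^i\binom il(-1)^lv^{i-l}\Phi_l,$$
so that $F^i-F_i=O(|z-z^*|^T)$.

We look for polynomial functions $H_0,\ldots,H_D$ on $Y$, defined over $E$, of degree at most $D$ and not all zero, such that $\Delta\sum_iH_iF_i$ vanishes on $Y$. The space of polynomial functions of degree at most $D$ on $Y$ has dimension of order $D^h$. We thus have $\gg D^{h+1}$ unknowns and $O((D\log D)^h)$ linear equations, so a solution exists when $D$ is large. Fix such a $D$ and such a solution. Then
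$$\sum_{i=0}^DH_iF^i=O(|z-z^*|^T)\quad\text{on }Y.$$

Let $i_0$ be the least index with $H_{i_0}\ne0$ on $Y$. Applying Lemma 3 at most $D$ times, we get
$$\sum_{i\ge i_0}H_iF^{i-i_0}=O(|z-z^*|^{T-\kappa D})\quad\text{on }Y.$$
By (5.1), it follows that
$$|H_{i_0}(z_n)|\ll\exp\bigl(-\gamma(C_1-\kappa)Dk^n\bigr).$$
In view of (5.2), $H_{i_0}(z_n)=0$ for all large $n$. Hence $H_{i_0}$ vanishes on $Y$. This contradiction proves the claim.

So $F$ vanishes on a non-empty subset of $Y$ that is open for the complex topology. This subset meets the image of $\pi$, which contains a dense Zariski open subset of $Y$. On its preimage we have $t_1=R(A)\Phi(y(A))$, and Lemma 5 completes Step 1.

**Step 2. We have $\log|t_1|=NG(A)$ wherever $|t_1|>1$, outside a proper subvariety of $Z$.**

Let $\mathbb F=\mathbf C(Z)$ and let $\mathbb F_0$ be the algebraic closure of $\mathbf C(t_1)$ in $\mathbb F$. It is the function field of a smooth projective curve $\Gamma$. Since $\sigma^*t_1=t_1^k$, the field $\mathbb F_0$ is stable under $\sigma^*$. We obtain a morphism $g:\Gamma\to\Gamma$ with $t_1\circ g=t_1^k$, which has degree $k$.

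If a finite set $S\subset\Gamma$ satisfies $g^{-1}(S)=S$, then $g$ is totally ramified at every point of $S$. The Riemann–Hurwitz formula gives
$$2\operatorname{genus}(\Gamma)-2+|S|\le0.\tag{5.3}$$
This applies to the set of zeros and poles of $t_1$. Hence $\mathbb F_0=\mathbf C(\tau)$, with $t_1=\tau^{m_1}$ and $m_1\ge1$.

As $\mathbb F_0$ is algebraically closed in $\mathbb F$, the generic fibre of $\tau$ is geometrically irreducible. So there is a smooth dense Zariski open subset $Z'$ of $Z$ on which $\tau$ is a submersion with connected fibres. The set $\{|\tau|>1\}$, with finitely many points removed, is connected. Therefore
$$\Omega=\{P\in Z':|t_1(P)|>1\}$$
is connected.

Let $\Omega'$ be the set of points of $\Omega$ near which $NG=\log|t_1|$. It is open, and it is non-empty by Step 1. Let $P\in\Omega$ be a limit point of $\Omega'$. Upper semicontinuity gives
$$NG(P)\ge\log|t_1(P)|>0.$$
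By Lemma 2, $G$ is real analytic near $P$, so that $P\in\Omega'$. We conclude that
$$NG=\log|t_1|\quad\text{on }\Omega.\tag{5.4}$$

**Step 3. The number $\theta$ is an algebraic integer, and every $t_i$ is integral over $\mathbf C[V]$.**

By (5.4) and (3.1), we have $|t_1|\le\|A\|^N$ on $\Omega$. This inequality is trivial on $Z'\setminus\Omega$. By density, it holds on the Zariski closure $Z_1$ of the points $(A^{(n)},\theta^{k^n})$ in $X\times\mathbf C$. The projection $Z_1\to V$ is thus a proper morphism of affine varieties, hence finite.

Consequently, there is a polynomial $Q(A,t)$, monic in $t$, such that
$$Q(A^{(n)},\theta^{k^n})=0\qquad(n\ge0).\tag{5.5}$$
Applying to its coefficients an $E$-linear projection of $\mathbf C$ onto $E$, we may assume that $Q$ is defined over $E$. The matrices of $A^{(n)}$ have integer entries, so (5.5) shows that the numbers $\theta^{k^n}$ have a common denominator. Hence $\theta$ is an algebraic integer.

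Now apply to (5.5) an automorphism of $E$ sending $\theta$ to $\theta_i$. This gives a polynomial $Q_i$, monic in $t$, with $Q_i(A,t_i)=0$ on $Z$.

**Step 4. The conjugates of $\theta$.**

By Step 3, there is a constant $C_2$ such that $|t_i|\ll\|A\|^{C_2}$ on $Z$. Evaluating this at $\sigma^n(P)$ and letting $n$ tend to infinity, we get $\log|t_i|\le C_2G$ on $Z$. By (5.4),
$$\log|t_i|\le\frac{C_2}N\log|t_1|\quad\text{on }\Omega.$$
The image of $(t_1,t_i):Z'\to\mathbf C^2$ is therefore not dense. So $t_i$ is algebraic over $\mathbf C(t_1)$, that is, $t_i\in\mathbf C(\tau)$.

Since $t_i\circ g=t_i^k$, we may apply (5.3) to the set of all zeros and poles of $t_1$ and $t_i$. It shows that $t_i$ is a constant multiple of $\tau^{m_i}$ for some integer $m_i$. Thus $t_i^{m_1}t_1^{-m_i}$ is constant on $Z$. Comparing its values at $P_0$ and $P_1$, we see that $\theta_i^{m_1}\theta^{-m_i}$ is a root of unity.

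The conjugates $\theta_i$ and $\theta$ have the same positive Weil height, whence $|m_i|=m_1$. So there is an $m\ge1$ such that every conjugate of $\theta^m$ equals $\theta^m$ or $\theta^{-m}$. Being an algebraic integer, $\theta^m$ is a rational integer or a quadratic unit. This proves Theorem 1. ∎

We record what Steps 2 and 3 say about the map $\sigma$.

**Proposition 1.** *Assume that $K(\xi)$ is algebraic, and let $\sigma$, $k$ and $V$ be normalised as at the beginning of this section. Then $\sigma^*$ extends to a finite extension $\mathbb F$ of $\mathbf C(V)$. Moreover, $\mathbb F$ has a subfield $\mathbb F_0=\mathbf C(\tau)$, algebraically closed in $\mathbb F$, with $\sigma^*\mathbb F_0\subset\mathbb F_0$ and $[\mathbb F_0:\sigma^*\mathbb F_0]=k$.*

## 6. Proofs of Theorems 2 and 3

Let $\Sigma$ be the quadric surface of complex symmetric matrices of determinant $1$. We first reduce both theorems to a recursion
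$$S_{j+1}=S_jC_jS_j\qquad(S_j\in\Sigma),\tag{6.1}$$
where $(C_j)$ is a periodic sequence in $\Sigma$.

For Theorem 3, let $p$ be the period of $(c_j)$. On the alphabet $\mathbf Z/p\mathbf Z$, let $\sigma_0$ be the primitive substitution sending $j$ to the two-letter word $0,\,j+1$, and let $\varphi(j)=c_j$. We take $\sigma=\sigma_0^p$. For $n\ge1$, we have
$$A^{(n)}=\bigl(iS\,M(c_j)\bigr)_j,$$
where $i^2=-1$, $S\in\Sigma$, and $iS$ is the matrix of a palindromic prefix of $\mathbf a$. On tuples of this form, $\sigma$ acts by $p$ steps of (6.1) with $C_j=iM(c_j)$.

For Theorem 2, let $\sigma$ be the square of the substitution $a\mapsto ab$, $b\mapsto ba$. Let $J\in\Sigma$ be a scalar multiple of
$$\begin{pmatrix}ab&a+b\\ a+b&-ab\end{pmatrix}.$$
Then $J^2=-I$, and conjugation by $J$ exchanges $M(ab)$ and $M(ba)$. Hence, for $n\ge1$, we have $A^{(n)}=(S,JSJ^{-1})$, where $S\in\Sigma$ is the matrix of a palindromic prefix. On such pairs, $\sigma$ acts by $S\mapsto-(SJS)^2$. These are two steps of (6.1), with $C_0=J$ and $C_1=-I$.

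In both cases, the finite set $\mathcal C$ of the matrices $C_j$ spans a plane, and no two of its elements are proportional.

Assume now that $K(\xi)$ is algebraic and apply Proposition 1. The normalised map $\sigma$ consists of $m$ steps of (6.1), where $k=2^m$ and $m$ is a multiple of the period. We identify $V$ with an irreducible subvariety of $\Sigma$.

If $V$ were a curve, its points at infinity would be algebraic. One of them is $(1:\xi:\xi^2)$. However, $\mathbf a$ begins with arbitrarily long palindromes and is not eventually periodic, so $\xi$ is transcendental by Theorem 1 of [2]. Hence $V=\Sigma$.

Regard $S_j$ as a function of $S_0\in\Sigma$, and set $x_j(C)=\operatorname{tr}(S_jC)\in\mathbb F$ for $C\in\mathcal C$. The Cayley–Hamilton theorem gives
$$x_{j+1}(C)=x_j(C_j)\,x_j(C)-\operatorname{tr}(C_j^{-1}C),\qquad x_{j+1}(C_j)=x_j(C_j)^2-2.\tag{6.2}$$
The functions $x_0(C)$ define a generically finite map from $\Sigma$ to a plane. By (6.2), each step of (6.1) induces on this plane a dominant map of topological degree $2$. Therefore $[\mathbb F:\sigma^*\mathbb F]=2^m=k$.

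Write $\sigma^{*n}$ for the $n$-th iterate of $\sigma^*$. The field $\sigma^{*n}\mathbb F$ is a regular extension of $\sigma^{*n}\mathbb F_0$, so it is linearly disjoint from $\mathbb F_0$ over that field. Comparing degrees, we get $\mathbb F=\mathbb F_0\cdot\sigma^{*n}\mathbb F$. Thus
$$[\mathbb F:\mathbb F_0(\sigma^{*n}x)]\le[\mathbb F:\mathbb F_0(x)]\qquad(x\in\mathbb F\setminus\mathbb F_0).$$
We view $\mathbb F/\mathbb F_0$ as a function field in one variable. The last inequality shows that
$$\text{the orders of the poles of the functions }x_{nm}(C)\text{ are bounded independently of }n.\tag{6.3}$$

For each $j$, two of the $x_j(C)$ are algebraically independent over $\mathbf C$, so one of them has a pole. If all the $x_j(C)$ are regular at a place, then so are all the $x_{j+1}(C)$. Consequently, there is a place $\mathfrak p$ at which, for every $j$, some $x_j(C)$ has a pole.

Let $\mu_j>0$ be the largest order of these poles at $\mathfrak p$. By (6.2),
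$$\mu_{j+1}=\mu_j-\operatorname{ord}_{\mathfrak p}x_j(C_j).\tag{6.4}$$
If all the $x_j(C)$ had a pole at $\mathfrak p$ for some $j$, this would persist for larger $j$. Then $\mu_j$ would tend to infinity, contrary to (6.3). So, for every $j$, there is a $C^*\in\mathcal C$ such that $x_j(C^*)$ is regular at $\mathfrak p$.

Any two elements of $\mathcal C$ span the same plane. Hence $x_j(C)$ has a pole of order exactly $\mu_j$ for every $C\ne C^*$. By (6.2), each such $x_{j+1}(C)$ has a pole of order $\mu_{j+1}$. Thus $C^*$ does not depend on $j$.

By (6.4), we have $\mu_{j+1}=2\mu_j$ whenever $C_j\ne C^*$, and this happens infinitely often. In view of (6.3), there is a $j$ with $\mu_{j+1}<\mu_j$. Then $C_j=C^*$, and $x_j(C^*)$ vanishes at $\mathfrak p$.

Let $l>j$ be the least index with $C_l\ne C^*$. By the second formula in (6.2), $x_l(C^*)$ takes the value $\pm2$ at $\mathfrak p$. Since $x_l(C_l)$ has a pole at $\mathfrak p$, the first formula shows that $x_{l+1}(C^*)$ has one too. This contradicts the definition of $C^*$, and proves Theorems 2 and 3. ∎
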